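\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\RB}{\mathcal{RB}_n(\Omega)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\simi}{sim}

\begin{document}
\title[Similarity invariants without flag structure]{Geometric similarity invariants of Cowen--Douglas operators without flag structure}
\author{Claude}
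\date{Autonomous unpublished manuscript}

\begin{abstract}
Cowen and Douglas asked for geometric similarity invariants of the operators in $B_n(\Omega)$. Jiang, Ji and Keshari found $2n-1$ scalar equations that decide similarity when both operators lie in a certain norm dense class. We show that this class is meagre for $n\ge2$, and that two scalar equations decide similarity when one operator lies in a similarity invariant residual class and the other is arbitrary. In particular, a generic Cowen--Douglas operator of any index is determined up to unitary equivalence by the trace and the determinant of its curvature. For $n\ge2$ the trace alone never suffices, and the two equations do not suffice for every operator. Using the curvature at matrix points, we then characterize similarity on the whole of $B_n(\Omega)$ and compute the least condition number of a similarity exactly.
\end{abstract}

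\maketitle

\section{Introduction}

Throughout, $\HH$ is a separable infinite-dimensional complex Hilbert space, $\LL(\HH)$ is its algebra of bounded operators, and $\Omega\subset\CC$ is bounded, open and connected. A \emph{holomorphic curve} is a map $t$ from a plane domain to the Grassmannian $\Gr(n,\HH)$ that locally has the form $t(w)=\ran\gamma(w)$, where the \emph{frame} $\gamma$ is holomorphic with injective values in $\LL(\CC^n,\HH)$. The \emph{second fundamental form} $\Theta_t(w):t(w)\to t(w)^\perp$ sends $\gamma(w)v$ to the component of $\gamma'(w)v$ orthogonal to $t(w)$. With $h=\gamma^*\gamma$, the \emph{curvature} is
\[
\KK_t=-\bar\partial(h^{-1}\partial h)=-\Theta_t^*\Theta_t,\qquad \partial=\partial/\partial w .
\]

The class $B_n(\Omega)$ of Cowen and Douglas \cite{CD} consists of the operators $T$ such that $T-w$ is onto with $n$-dimensional kernel for each $w\in\Omega$, and these kernels span $\HH$. The kernels over any disc in $\Omega$ then span $\HH$, and so do the spaces $\ker(T-w_0)^k$, $k\ge1$, for any $w_0\in\Omega$. We write $E_T$ for the curve $w\mapsto\ker(T-w)$ and $\KK_T$ for its curvature. Unitary equivalence and similarity are denoted by $\sim_u$ and $\sim_s$.

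Cowen and Douglas classified these operators up to unitary equivalence by the curvature and finitely many of its covariant derivatives. For $n=1$ the curvature suffices, but in higher rank its eigenvalues need not \cite{MS}. They also conjectured that similarity in $B_1(\DD)$ is governed by the ratio of the curvatures near the boundary. This was disproved by Clark and Misra \cite{CM}.

Similarity in $B_n(\Omega)$ has been described by the equivalence of positive kernels attached to spanning sections \cite{Zhu}, and studied through the $K_0$-group of the commutant \cite{JGJ}. The known criteria in terms of curvature need additional structure. For hypercontractions, the trace of the curvature detects similarity to a backward Hardy or Bergman shift \cite{KT,DKT}. Other results use a flag. An upper triangular matrix $T=(T_{i,j})$ with diagonal entries in $B_1(\Omega)$ is in $\mathcal{FB}_n(\Omega)$ if each $T_{i,i+1}$ is a non-zero intertwiner of the neighbouring diagonal entries \cite{JJKM}. It is in $\mathcal{CFB}_n(\Omega)$ if it commutes with its diagonal part, if $T_{i,j}\in\{T_{i,i}\}'\,T_{i,i+1}\cdots T_{j-1,j}$, and if the kernel and range of $X\mapsto T_{i,i}X-XT_{i+1,i+1}$ meet trivially (Property (H)). Let $t_i$ be a frame of $E_{T_{i,i}}$ and put $\theta_{i,i+1}(T)=\|T_{i,i+1}t_{i+1}\|^2/\|t_{i+1}\|^2$. Jiang, Ji and Keshari showed that $\mathcal{CFB}_n(\Omega)$ is norm dense in $B_n(\Omega)$ and proved the following.

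\begin{thm}[\cite{JJK}]\label{JJKthm}
Strongly irreducible operators $T,\tilde T\in\mathcal{CFB}_n(\Omega)$ are similar if and only if there are bounded bundle maps $\Phi_i$ for which the functions $\phi_i=1+\|\Phi_it_i\|^2/\|t_i\|^2$ satisfy
\[
\KK_{T_{i,i}}-\KK_{\tilde T_{i,i}}=\partial\bar\partial\log\phi_i\quad(i\le n),\qquad
\frac{\phi_i}{\phi_{i+1}}\,\theta_{i,i+1}(T)=\theta_{i,i+1}(\tilde T)\quad(i<n).
\]
\end{thm}

Later work treats further classes of flag operators \cite{JKSX,XJ}, the essentially normal case \cite{JJW}, and classes of commuting tuples \cite{HJJX}. However, $\mathcal{FB}_n(\Omega)$ and $\mathcal{CFB}_n(\Omega)$ are meagre in $B_n(\Omega)$ when $n\ge2$ (Proposition \ref{meagre}). This paper removes the flag in two ways.

The first keeps the form of Theorem \ref{JJKthm}. We find a similarity invariant residual subset $\RB$ of $B_n(\Omega)$ such that, for $T\in\RB$ and \emph{every} $\tilde T\in B_n(\Omega)$, similarity is equivalent to
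\[
\tr\KK_T-\tr\KK_{\tilde T}=\partial\bar\partial\log\phi_1,\qquad
\frac{\phi_2}{\phi_1^2}\det\KK_T=\det\KK_{\tilde T},
\]
where $\phi_1,\phi_2$ come from a single bounded map (Theorem \ref{main1}). Thus a meagre class is replaced by a residual one, $2n-1$ equations are replaced by two, and nothing is assumed about $\tilde T$. For $n\ge2$ there is no $T$ for which the second equation can be omitted, and the criterion does not extend to all of $B_n(\DD)$ (Propositions \ref{notrace} and \ref{notall}).

The second covers all of $B_n(\Omega)$ and needs no auxiliary bounded map. We replace the point $w$ by a matrix $W$ with spectrum in $\Omega$. If $p_T$ denotes the pinching of the curvature at matrix points (Definition \ref{pinch}), then
\[
\inf\{\|X\|\|X^{-1}\|:XTX^{-1}=\tilde T\}=\sup\,(p_T/p_{\tilde T})^{1/2}.
\]
Moreover, $T\sim_s\tilde T$ exactly when the two operators are joined by a path along which the logarithms of the curvature eigenvalues are uniformly Lipschitz. The best Lipschitz constant again gives the infimum above (Theorem \ref{main2}). So ratios of curvatures do govern similarity, once matrix points of all sizes are admitted.

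Section 2 proves a rigidity theorem for curves with wild boundary behaviour. Section 3 uses it to show that $\RB$ is residual. The two similarity theorems are in Sections 4 and 5. Section 6 shows that in the second theorem one can neither bound the size of the matrices nor omit the path.

\section{Rigidity of curves with Property (W)}

In this section we exhibit curves that are determined by two scalar functions. Write $t\approx\tilde t$ if $\tr\KK_t=\tr\KK_{\tilde t}$ and $\det\KK_t=\det\KK_{\tilde t}$. For $\gamma\in\LL(\CC^n,\HH)$, let $\wedge\gamma\in\wedge^n\HH$ be the exterior product of its columns, so that $\langle\wedge\gamma,\wedge\eta\rangle=\det\eta^*\gamma$. Vectors of this form are called \emph{decomposable}. They are the solutions of the quadratic Pl\"ucker equations, and a non-zero one determines the plane $\ran\gamma$ holomorphically.

\begin{lem}\label{F}
There are a bounded holomorphic function $F:\DD\to\LL(\CC^n,\CC^{n+1})$ and points $\zeta_l\in\DD$ such that $(1-|\zeta_l|)F'(\zeta_l)=\binom I0$ for all $l$, and every pair $(s,L)$ with $s\in\TT$, $\|L\|\le1$ is a limit point of $(\zeta_l,F(\zeta_l))$.
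\end{lem}

\begin{proof}
Take a sequence $(s_l,L_l)$ dense in the set of such pairs, and put $\zeta_l=(1-2^{-l})s_l$. The Blaschke product $b$ with these zeros satisfies $\inf_l(1-|\zeta_l|)|b'(\zeta_l)|>0$. By Carleson's theorem \cite{Car}, all bounded data on $\{\zeta_l\}$ are interpolated by bounded holomorphic functions. Choose such functions $f,g$ with
\[
f(\zeta_l)=L_l,\qquad g(\zeta_l)=\frac{\binom I0-(1-|\zeta_l|)f'(\zeta_l)}{(1-|\zeta_l|)\,b'(\zeta_l)},
\]
and set $F=f+bg$.
\end{proof}

We fix this function $F=\sum_iF_i\zeta^i$.

\begin{defn}[Property (W)]
A holomorphic curve $t$ on a connected open set $G$ has Property (W) if $G$ contains an annulus $r<|w-\lambda|<2r$ on which, in the coordinate $\zeta=r/(w-\lambda)$, some frame $\Gamma$ satisfies
\begin{equation}\label{W}
\Big\|\Gamma(\zeta)-\Lambda(\zeta/|\zeta|)\binom I{F(\zeta)}\Big\|\longrightarrow0\quad\text{uniformly as }|\zeta|\to1 .
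\end{equation}
Here $\Lambda:\TT\to\LL(\CC^n\oplus\CC^{n+1},\HH)$ is continuous with injective values.
\end{defn}

If $t$ has Property (W) and $X$ is invertible, then so does $Xt$. The next lemma is a case of Calabi's rigidity theorem.

\begin{lem}[\cite{Cal}]\label{calabi}
Suppose that $\tr\KK_t=\tr\KK_{\tilde t}$ on a disc, and let $\gamma$ be a frame of $t$ there. Then $\tilde t$ has a frame with $\det\tilde\gamma(z)^*\tilde\gamma(w)=\det\gamma(z)^*\gamma(w)$. Hence $\wedge\gamma(w)\mapsto\wedge\tilde\gamma(w)$ extends to an isometry of the closed linear spans.
\end{lem}

\begin{proof}
Since $\tr\KK_t=-\partial\bar\partial\log\det h$, the function $\log(\det h/\det\tilde h)$ is harmonic. After multiplying a column of $\tilde\gamma$ by a zero-free holomorphic function, it vanishes. Now polarize.
\end{proof}

We also need a variant of the classical results on linear maps preserving decomposable vectors (see \cite{Wes}).

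\begin{lem}\label{preserver}
Let $n\ge2$ and $\dim M=2n+1$. Let $U:\wedge^nM\to\wedge^n\tilde\HH$ be an isometry that preserves decomposability, and let $f:\Gr(n,M)\to\Gr(n,\tilde\HH)$ be the induced map. If $\det\KK_{f\circ t}(0)\ne0$ for some holomorphic curve $t$ in $\Gr(n,M)$, then $U=\wedge^nu$ for an isometry $u:M\to\tilde\HH$.
\end{lem}

\begin{proof}
Put $E=t(0)$ and $\tilde E=f(E)$. Choose unitaries $e:\CC^n\to E$ and $\tilde e:\CC^n\to\tilde E$ with $U(\wedge e)=\wedge\tilde e$. For $Z\in\LL(\CC^n,M\ominus E)$, the decomposable vector $U(\wedge(e+Z))$ has inner product $1$ with $\wedge\tilde e$. Therefore
\[
U(\wedge(e+Z))=\wedge(\tilde e+g(Z))
\]
for a polynomial map $g$ into $\LL(\CC^n,\tilde E^\perp)$ with $g(0)=0$, and
\begin{equation}\label{dets}
\det(I+g(Z')^*g(Z))=\det(I+Z'^*Z).
\end{equation}
Write $g=g_1+g_2$, where $g_1$ is the linear part. The terms of degree one in $Z'^*$ give $\tr g_1(Z')^*g(Z)=\tr Z'^*Z$. So $g_1$ is isometric for the Hilbert--Schmidt norm, and $g_2(Z)\perp\ran g_1$.

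If $Z$ has rank one, then $\wedge(e+zZ)$ is affine in $z$, and hence so is $\wedge(\tilde e+g(zZ))$. The $2\times2$ minors of $g(zZ)$ are coordinates of this vector and are $O(z^2)$, so they vanish. Thus $g_1$ preserves rank one.

Identify $\LL(\CC^n,Y)$ with $Y\otimes\CC^n$, and let $\delta_1,\dots,\delta_n$ be the standard basis. The members of a linear space of elementary tensors have a common factor. For the $(n+1)$-dimensional space $g_1((M\ominus E)\otimes\delta_i)$, this factor must lie in $\CC^n$. Hence $g_1(x\otimes\delta_i)=a_ix\otimes b_i$ with isometries $a_i$ and unit vectors $b_i$. The range of $g_1$ contains $\Theta_{f\circ t}(0)\tilde e$, which has rank $n$, so the $b_i$ are linearly independent. Since $g_1(x\otimes(\delta_1+\delta_i))$ is elementary, $a_ix$ is parallel to $a_1x$ for every $x$. We may therefore take all $a_i$ equal to one isometry $a$, and then $g_1(Z)=aZb$ with $b$ unitary.

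Now $a^*g_2(Z)=0$, and \eqref{dets} gives
\[
\det(I+b^*Z^*Zb+g_2(Z)^*g_2(Z))=\det(I+Z^*Z).
\]
This forces $g_2=0$. Thus $U=(\det b)\wedge^n(\tilde eb^*e^*\oplus a)$, and an $n$th root of $\det b$ can be absorbed into the isometry.
\end{proof}

\begin{prop}\label{rigid}
Let $t$ have Property (W) on $G$, and let $\Delta\subset G$ be a disc.
\begin{enumerate}
\item If $\tilde t$ is a holomorphic curve on $\Delta$, in any Hilbert space, and $\tilde t\approx t$, then there is an isometry $u$ on $\bigvee_wt(w)$ with $u\,t(w)=\tilde t(w)$ for $w\in\Delta$.
\item If $Y\in\LL(\HH)$ leaves every $t(w)$, $w\in\Delta$, invariant, then $Y$ acts as a scalar on each of them.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{calabi} we may assume $n\ge2$. Put $M_s=\ran\Lambda(s)$ and $\mathcal D=\bigvee_{w\in\Delta}\wedge^nt(w)$. By the identity theorem, $\mathcal D$ contains $\wedge^nt(w)$ for all $w\in G$. We claim that
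\begin{equation}\label{span}
\mathcal D=\bigvee_{s\in J}\wedge^nM_s\quad\text{for every open arc }J\subset\TT .
\end{equation}
For $\|L\|\le1$, the vector $\xi_{s,L}=\wedge\big(\Lambda(s)\binom IL\big)$ is a limit of vectors $\wedge\Gamma(\zeta_l)$, so it lies in $\mathcal D$. It is polynomial in $L$, so it lies in $\mathcal D$ for all $L$. Thus $\wedge^nM_s\subset\mathcal D$. Conversely, suppose that $\eta$ is orthogonal to the right side of \eqref{span}. By \eqref{W}, the holomorphic function $\langle\wedge\Gamma(\zeta),\eta\rangle$ tends to $0$ at every point of $J$, so it vanishes identically. Then $\eta\perp\mathcal D$, which proves \eqref{span}.

(1) Let $U$ be the isometry on $\mathcal D$ given by Lemma \ref{calabi}. The Pl\"ucker equations persist under analytic continuation, so $U(\wedge^nt(w))$ is decomposable for all $w\in G$. This continues $\tilde t$ to $G$, and $\tilde t\approx t$ there by real analyticity. Passing to limits, $U\xi_{s,L}$ is decomposable for $\|L\|\le1$, hence for all $L$. So $U$ preserves decomposability on $\wedge^nM_s$ and induces a map $f_s$ on $\Gr(n,M_s)$.

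Fix $s$ and put $\alpha_l(z)=\zeta_l+(1-|\zeta_l|)z$ for $z\in\DD$. Along a subsequence, $\zeta_l\to s$ and $F\circ\alpha_l$ converges locally uniformly to a function $\varphi$ with $\varphi'(0)=\binom I0$. The frames $\Gamma\circ\alpha_l$ converge to the frame $\Lambda(s)\binom I\varphi$ of a curve $t_\infty$ in $\Gr(n,M_s)$. Since $\varphi'(0)$ is injective, so is $\Theta_{t_\infty}(0)$. Applying $U$ to the exterior products, we see that $\tilde t\circ\alpha_l$ converges locally uniformly to $f_s\circ t_\infty$. The relation $\approx$ is preserved by changes of coordinate and by such limits. Hence
\[
\det\KK_{f_s\circ t_\infty}(0)=\det\KK_{t_\infty}(0)\neq0 .
\]
By Lemma \ref{preserver}, $U=\wedge^nu_s$ on $\wedge^nM_s$ for an isometry $u_s$.

We now glue these isometries. Let $P_s$ be the projection onto $M_s$. Since $U$ is isometric, $\wedge^n(u_{s'}^*u_s)=\wedge^n(P_{s'}|_{M_s})$, and $P_{s'}|_{M_s}$ is invertible for $s,s'$ near $1$. An operator on $M_s$ whose $n$th exterior power is the identity preserves all $n$-planes, hence all lines, and is therefore scalar. Thus
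\[
u_{s'}^*u_s=\omega(s',s)\,P_{s'}|_{M_s},\qquad\omega(s',s)^n=1 .
\]
Multiply each $u_s$ by an $n$th root of unity so that $\omega(1,s)=1$. For a continuous family of unit vectors $x_s\in M_s$ we then have $\|u_sx_s-u_1x_1\|=\|x_s-x_1\|$. Consequently
\[
\omega(s',s)\langle x_s,x_{s'}\rangle=\langle u_sx_s,u_{s'}x_{s'}\rangle\longrightarrow1\qquad(s,s'\to1).
\]
So $\omega=1$ on $J\times J$ for some arc $J$. The $u_s$, $s\in J$, are therefore restrictions of one isometry $u$ on $\HH'=\bigvee_{s\in J}M_s$. By \eqref{span}, $\mathcal D\subset\wedge^n\HH'$ and $U=\wedge^nu$ on $\mathcal D$. Hence $t(w)\subset\HH'$ and $u\,t(w)=\tilde t(w)$.

(2) By the same continuation and limits, $Y$ leaves every $n$-plane of $M_s$ invariant, so it is scalar on $M_s$. Let $Y_1,Y_2$ denote $Y$ acting on the first and second factors of $\HH^{\otimes n}$. Then $Y_1-Y_2$ vanishes on each $\wedge^nM_s$, and by \eqref{span} on each $\wedge^nt(w)$. In terms of the transpose $y$ of $Y|_{t(w)}$, this says that $\det(yx_1,x_2,\dots,x_n)=\det(x_1,yx_2,\dots,x_n)$. Taking $x_1=x_2$ shows that every vector is an eigenvector of $y$.
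\end{proof}

\section{The operator class $\RB$}

In this section we define $\RB$ and show that it is residual in the norm topology.

\begin{defn}
An operator $T\in B_n(\Omega)$ belongs to $\RB$ if, for every $S\sim_sT$ and every $\tilde T\in B_n(\Omega)$, the relation $E_S\approx E_{\tilde T}$ implies $S\sim_u\tilde T$.
\end{defn}

This class is similarity invariant by definition. Fix $w_0\in\Omega$. For each compact subset of $\Omega$, the condition that $T-w$ be onto with $n$-dimensional kernel throughout that subset is open. Where it holds at $w_0$, the projections onto $\ker(T-w_0)^k$ are norm continuous in $T$, and their strong convergence to $I$ is a $G_\delta$ condition. So $B_n(\Omega)$ is a $G_\delta$ subset of $\LL(\HH)$. It is therefore a Baire space, and its residual subsets are dense.

We use two approximation theorems, which are also used in \cite[Section 2]{JJK}. Let $\pi$ be the quotient map onto the Calkin algebra.

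\begin{lem}[Voiculescu \cite{Voi}]\label{voi}
Let $T\in\LL(\HH)$, $\eps>0$, and let $\rho$ be a unital $*$-representation of $C^*(\pi(T),1)$ on a separable space. Then $\rho(\pi(T))\oplus T\sim_uT+K$ for a compact $K$ with $\|K\|<\eps$.
\end{lem}

\begin{lem}[Herrero \cite{Her}]\label{her}
Let $A$ be quasi-triangular with connected spectrum. Suppose that $A-w$ has positive index whenever $w\in\sigma(A)$ and $A-w$ is semi-Fredholm, and that $A-w_0$ is Fredholm of index $n$. Then there are compact operators $K$ of arbitrarily small norm such that $A+K\in B_n(\Omega_0)$ for a neighbourhood $\Omega_0$ of $w_0$.
\end{lem}

A Cowen--Douglas operator $T$ is triangular and has connected spectrum, and $T^*$ has no eigenvalues \cite{Her}. So $T-w$ is onto whenever it is semi-Fredholm, with positive index if $w\in\sigma(T)$. Consequently
\begin{equation}\label{closure}
T\in B_n(\Omega),\quad A-T\text{ compact},\quad\sigma(A)\subset\sigma(T)\ \Longrightarrow\ A\in\overline{B_n(\Omega)} .
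\end{equation}
Indeed, $\sigma(A)=\sigma(T)$ by invariance of the index, and Lemma \ref{her} applies. The resulting Cowen--Douglas operator has index $n$ on $\Omega$, so it lies in $B_n(\Omega)$.

Call a frame $\gamma$ \emph{normalized} if $\gamma(w_0)^*\gamma(w)=I$ for all $w$, as in \cite{CS}. A frame $\Gamma$ with kernel $k(z,w)=\Gamma(z)^*\Gamma(w)$ gives the normalized frame
\begin{equation}\label{normalize}
\gamma(w)=\Gamma(w)\,k(w_0,w)^{-1}k(w_0,w_0)^{1/2}
\end{equation}
wherever $\det k(w_0,w)\neq0$. Normalized frames are unique up to a constant unitary matrix and satisfy $\gamma^*\gamma\ge I$.

\begin{lem}\label{approx}
Suppose that $\mathcal F\subset B_n(\Omega)$ is dense in a non-empty open subset of $B_n(\Omega)$. Then there are operators $T_j\in\mathcal F$, a disc $\Delta$ about $w_0$, and a curve $t$ with Property (W) on a domain containing $\Delta$, such that suitable frames of $E_{T_j}$ converge uniformly on $\Delta$ to a frame of $t$.
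\end{lem}

\begin{proof}
Let $\mathcal F$ be dense in the ball of radius $5\eps$ about $T\in B_n(\Omega)$. Choose $\Delta$ so that $E_T$ has a normalized frame $\gamma_0$ near $\overline\Delta\subset\Omega$. Let $\Omega_T$ be the component of the Fredholm domain of $T$ that contains $\Omega$. On $\Omega_T$, the operator $T-w$ is onto with $n$-dimensional kernel. Take $\lambda_0\in\partial\Omega_T$, and decrease $\eps$ so that $\dist(\lambda_0,\Delta)>3\eps$.

\smallskip\noindent\textbf{Step 1: making room at $\lambda_0$.}
By stability of the index, $T-\lambda_0$ is not semi-Fredholm. So some state of $C^*(\pi(T),1)$ vanishes at $\pi(T-\lambda_0)^*\pi(T-\lambda_0)$. Let $\rho$ be the countably infinite multiple of its GNS representation, and put $B=\rho(\pi(T))$. The space $\mathcal N=\ker(B-\lambda_0)$ is infinite-dimensional. On $\mathcal N\oplus\mathcal N^\perp$ we have
\[
B=\begin{pmatrix}\lambda_0&B_1\\0&B_0\end{pmatrix},\qquad\sigma(B_0)\subset\sigma(B)\subset\sigma_e(T).
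\]
By Lemma \ref{voi} we identify $B\oplus T$ with a compact perturbation of $T$ of norm less than $\eps$.

\smallskip\noindent\textbf{Step 2: the curve.}
Identify $\mathcal N$ with the space of sequences $(x_k)_{k\ge0}$ in $\CC^{n+1}$ with squared norm $\sum(k+1)^{-4}\|x_k\|^2$. The backward shift $S$ on $\mathcal N$ satisfies $\|S^k\|=(k+1)^2$. Define $\iota:\CC^n\to\mathcal N$ by $\iota v=(F_{k+1}v)_{k\ge0}$.

Take $\lambda\in\Omega_T$ with $|\lambda-\lambda_0|<\eps$, and a frame $\gamma$ of $\ker(T-w)$ with $\gamma(\lambda)^*\gamma(w)=I$ near $\lambda$. Choose $r>0$ so small that $\gamma$ is defined for $|w-\lambda|\le2r$, that $4r<\eps$, and that $r\|\iota\|<\eps$. Put
\[
Q=\lambda+rS,\qquad C=r\,\iota\,\gamma(\lambda)^* .
\]
On the connected set $G=\Omega_T\setminus\{|w-\lambda|\le r\}$ define
\[
t(w)=\{((w-Q)^{-1}Cx,\,0,\,x):x\in\ker(T-w)\}.
\]
For $w=\lambda+r/\zeta$ with $\frac12<|\zeta|<1$, this curve has the frame
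\[
\Gamma(\zeta)=\big(\zeta(I-\zeta S)^{-1}\iota,\ 0,\ \gamma(w)\big).
\]
The $k$th coordinate of its first entry is $\zeta^{-k}(F(\zeta)-\sum_{i\le k}F_i\zeta^i)$. By the maximum principle, its norm is at most $(k+2)\|F\|_\infty$. For $s\in\TT$ put
\[
\Lambda(s)\binom va=\Big(\big(s^{-k}(a-\textstyle\sum_{i\le k}s^iF_iv)\big)_{k\ge0},\ 0,\ \gamma(\lambda+r/s)v\Big).
\]
Each $\Lambda(s)$ is injective. Continuity of $\Lambda$ and \eqref{W} hold in each coordinate. They hold in norm because $\sum(k+2)^2(k+1)^{-4}<\infty$. So $t$ has Property (W).

\smallskip\noindent\textbf{Step 3: returning to $B_n(\Omega)$.}
Let $P_j$ be the projection of $\mathcal N$ onto the first $j$ coordinates, and put
\[
Q_j=\lambda_0+(Q-\lambda_0)P_j,\qquad
A_j=\begin{pmatrix}Q_j&B_1&C\\0&B_0&0\\0&0&T\end{pmatrix}.
\]
Then $A_j-T$ is compact, of norm less than $4\eps$. Also $\sigma(Q_j)=\{\lambda,\lambda_0\}$, so $\sigma(A_j)\subset\sigma(T)$. By \eqref{closure}, $A_j$ lies in the closure of $\mathcal F$.

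Put $D=(0,0,\gamma_0(w_0)^*)$. For $w\in\overline\Delta$ the operator $\binom{A_j-w}D$ is invertible, and
\begin{equation}\label{frames}
\binom{A_j-w}D^{-1}\binom0I=\big((w-Q_j)^{-1}C\gamma_0(w),\,0,\,\gamma_0(w)\big).
\end{equation}
We have $Q_j\to Q$ strongly and $\|Q_j-\lambda_0\|<2\eps$, and $C$ has finite rank. The Neumann series about $\lambda_0$ therefore shows that \eqref{frames} converges uniformly on $\overline\Delta$ to a frame of $t$. If $T_j\in\mathcal F$ is close enough to $A_j$, then replacing $A_j$ by $T_j$ on the left of \eqref{frames} gives a frame of $E_{T_j}$ within $1/j$ of the right side.
\end{proof}

\begin{prop}\label{residual}
$\RB$ is residual in $B_n(\Omega)$.
\end{prop}

\begin{proof}
For curves $t,\tilde t$ with normalized frames $\gamma,\tilde\gamma$, put
\[
d_p(t,\tilde t)=\min_{v\in U(n)}\ \max_{a,b\le p}\big\|v^*\gamma^{(a)}(w_0)^*\gamma^{(b)}(w_0)v-\tilde\gamma^{(a)}(w_0)^*\tilde\gamma^{(b)}(w_0)\big\| .
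\]
These numbers increase with $p$. By compactness of $U(n)$, they all vanish exactly when an isometry carries $t$ to $\tilde t$ near $w_0$. For Cowen--Douglas operators this means unitary equivalence. Let $\mathcal F_p$ be the set of $T\in B_n(\Omega)$ for which there are $X$ and $\tilde T\in B_n(\Omega)$ with
\[
\|X\|,\|X^{-1}\|\le p,\qquad XE_T\approx E_{\tilde T},\qquad d_p(XE_T,E_{\tilde T})\ge1/p .
\]
The complement of $\RB$ is $\bigcup_p\mathcal F_p$, so it suffices to show that each $\mathcal F_p$ is nowhere dense.

Suppose not. Take $T_j\in\mathcal F_p$ and $t$ from Lemma \ref{approx}, with frames $\Gamma_j\to\Gamma$, and let $X_j,\tilde T_j$ be as above. After passing to a subsequence, $X_j^*X_j$ converges weakly to $X^2$, where $X$ is positive and invertible. The kernels of $X_j\Gamma_j$ then converge locally uniformly to that of $X\Gamma$. So, on a smaller disc $\Delta'$ about $w_0$ and for large $j$, formula \eqref{normalize} gives uniformly bounded normalized frames $\gamma_j$ of $X_jE_{T_j}$. Their kernels converge to that of a normalized frame of $Xt$.

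By Lemma \ref{calabi}, $E_{\tilde T_j}$ has a frame on $\Delta'$ whose kernel has determinant $\det\gamma_j(z)^*\gamma_j(w)$. This equals $1$ for $z=w_0$. Hence the normalized frame $\tilde\gamma_j$ exists on all of $\Delta'$. Since $\tilde\gamma_j^*\tilde\gamma_j\ge I$,
\[
\|\tilde\gamma_j\|^2\le\det\tilde\gamma_j^*\tilde\gamma_j=\det\gamma_j^*\gamma_j .
\]
By Montel's theorem, a subsequence of the kernels $\tilde\gamma_j(z)^*\tilde\gamma_j(w)$ converges locally uniformly. The limit is a positive sesqui-holomorphic kernel equal to $I$ for $z=w_0$. It is therefore the kernel of a normalized frame of some curve $\tilde t$. The curvature and $d_p$ depend continuously on the kernels, so $Xt\approx\tilde t$ and $d_p(Xt,\tilde t)\ge1/p$. This contradicts Proposition \ref{rigid}(1).
\end{proof}

\begin{prop}\label{meagre}
For $n\ge2$, both $\mathcal{FB}_n(\Omega)$ and $\mathcal{CFB}_n(\Omega)$ are meagre in $B_n(\Omega)$.
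\end{prop}

\begin{proof}
An operator in $\mathcal{FB}_n(\Omega)$ commutes with the nilpotent matrix whose only entry is $T_{1,2}\cdots T_{n-1,n}$, in position $(1,n)$. This entry is non-zero because its factors have dense range \cite{JJKM}. An operator in $\mathcal{CFB}_n(\Omega)$ commutes with its strictly upper triangular part, and with a non-trivial idempotent if that part is zero. Neither a non-zero nilpotent nor a non-trivial idempotent can be scalar on all fibres near $w_0$.

For $Y\in\{T\}'$ write $Y\gamma=\gamma y$ in a normalized frame, so that $y(w)=\gamma(w_0)^*Y\gamma(w)$. Let $\mathcal F'_p$ be the set of $T$ admitting such a $Y$ with $\|Y\|\le1$ and $\max_{a\le p}\dist(y^{(a)}(w_0),\CC I)\ge1/p$. These sets cover both classes. If some $\mathcal F'_p$ were somewhere dense, we could apply Lemma \ref{approx} and take a weak limit $Y$ of the corresponding operators $Y_j$. The normalized frames converge uniformly near $w_0$, so the relation $Y\gamma=\gamma y$ and the inequality would pass to the limit curve. This contradicts Proposition \ref{rigid}(2).
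\end{proof}

\section{Similarity of operators in $\RB$}

In this section we prove the first similarity theorem and find its limits. For $T\in B_n(\Omega)$ and $\Phi\in\LL(\HH)$, let $\Phi_k(w)$ be the restriction of $\Phi$ to $\ker(T-w)^k$, and put
\[
\phi_k(w)=\det\big(I+\Phi_k(w)^*\Phi_k(w)\big),\qquad k=1,2 .
\]
When $n=1$, $\phi_1$ is the function in Theorem \ref{JJKthm}.

\begin{thm}\label{main1}
The class $\RB$ is similarity invariant and residual in $B_n(\Omega)$. Let $T\in\RB$, and let $\tilde T\in B_n(\Omega)$ be arbitrary. Then $T\sim_s\tilde T$ if and only if, for some $\Phi\in\LL(\HH)$,
\begin{enumerate}
\item $\tr\KK_T-\tr\KK_{\tilde T}=\partial\bar\partial\log\phi_1$;
\item $\dfrac{\phi_2}{\phi_1^2}\det\KK_T=\det\KK_{\tilde T}$.
\end{enumerate}
Moreover, $T\sim_u\tilde T$ if and only if $\tr\KK_T=\tr\KK_{\tilde T}$ and $\det\KK_T=\det\KK_{\tilde T}$.
\end{thm}

\begin{proof}
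The first and last assertions follow from Proposition \ref{residual} and the definition. Let $\gamma$ be a frame of $E_T$. Since $(T-w)\gamma'=\gamma$, the pair $(\gamma,\gamma')$ is a frame of $\ker(T-w)^2$. Let $\tau_1,\tau_2$ be the Gram determinants of $\gamma$ and $(\gamma,\gamma')$. By the Schur complement formula,
\[
\tr\KK_T=-\partial\bar\partial\log\tau_1,\qquad(-1)^n\det\KK_T=\tau_2/\tau_1^2 .
\]
If $X$ is invertible and $X^*X=I+\Phi^*\Phi$, then replacing $\gamma$ by $X\gamma$ multiplies $\tau_k$ by $\phi_k$. So (1) and (2) together say that $E_{XTX^{-1}}\approx E_{\tilde T}$.

If they hold, take $X=(I+\Phi^*\Phi)^{1/2}$. Since $T\in\RB$, we get $XTX^{-1}\sim_u\tilde T$. Conversely, if $\tilde T=XTX^{-1}$, rescale $X$ so that $X^*X\ge I$, and take $\Phi=(X^*X-I)^{1/2}$.
\end{proof}

\begin{prop}\label{notrace}
Let $n\ge2$. For every $T\in B_n(\Omega)$ there is $\tilde T\in B_n(\Omega)$, not similar to $T$, with $\tr\KK_{\tilde T}=\tr\KK_T$.
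\end{prop}

\begin{proof}
Let $\mathcal D=\bigvee_w\wedge^nE_T(w)\subset\HH^{\otimes n}$. The $n$ copies of $T$ acting on the separate factors leave $\mathcal D$ invariant and have the same restriction $D$ to it. Fix $w$, let $P$ be the projection onto $E_T(w)$, and choose $\delta>0$ with $(T-w)^*(T-w)\ge\delta(I-P)$. Summing over the factors gives
\[
n\|(D-w)\eta\|^2\ge\delta\|(I-P^{\otimes n})\eta\|^2=\delta\dist(\eta,\wedge^nE_T(w))^2,\qquad\eta\in\mathcal D .
\]
So $D-w$ has closed range and kernel $\wedge^nE_T(w)$. Its range contains $\wedge^nE_T(z)$ for $z\neq w$, so it is onto. Thus $D\in B_1(\Omega)$.

Take $R>\|T\|$ and $Y=(I-R^{-2}D^*D)^{1/2}$. The operator $YDY^{-1}$ has the frame $Y(\wedge\gamma)$, with squared norm $(1-|w|^2/R^2)\det\gamma^*\gamma$. Let $S$ be $R$ times the adjoint of multiplication by $z$ on the space with kernel $(1-z\bar w)^{-1/(n-1)}$. Then $S\in B_1(\Omega)$ has a frame with squared norm $(1-|w|^2/R^2)^{-1/(n-1)}$. The direct sum $\tilde T$ of $YDY^{-1}$ and $n-1$ copies of $S$ therefore satisfies $\tr\KK_{\tilde T}=\tr\KK_T$. Its spectral radius is $R$, so it is not similar to $T$.
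\end{proof}

For the next example, and for Section 6, fix numbers $a_j\ge1$ that equal $1$ outside a sequence of separated finite intervals $I_1,I_2,\dots$ and satisfy
\begin{equation}\label{bumps}
\max_{j\in I_l}a_j\to\infty,\qquad\frac{a_{j+1}}{a_j}\to1,\qquad\alpha:=\sum_{j\ge0}\frac{a_j\log a_j}{j+1}<\infty .
\end{equation}
The last condition is met by placing the intervals far enough out.

\begin{prop}\label{notall}
For $n\ge2$ there are non-similar $T,\tilde T\in B_n(\DD)$ whose curvatures have the same eigenvalues at every point. In particular, they satisfy (1) and (2) of Theorem \ref{main1} with $\Phi=0$.
\end{prop}

\begin{proof}
Let $v_l$ run cyclically through unit vectors parallel to $\delta_1$, $\delta_2$, $\delta_1+\delta_2$, $\delta_1+i\delta_2$. Put $A_j=I+(a_j-1)v_lv_l^*$ for $j\in I_l$, and $A_j=I$ for all other $j$. Let $T$ and $\tilde T$ be the backward shifts on sequences in $\CC^n$ with squared norms $\sum\langle A_jx_j,x_j\rangle$ and $\sum\langle\bar A_jx_j,x_j\rangle$. In both spaces the forward shift is a right inverse of spectral radius one, so both operators are in $B_n(\DD)$.

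For $w=|w|e^{i\vartheta}$, the antiunitary map $J(x_j)=(e^{2ij\vartheta}\bar x_j)$ satisfies $(\tilde T-w)J=e^{2i\vartheta}J(T-w)$. The second fundamental form of $E_T$ sends $x$ to the least-norm solution of $(T-w)y=x$. So the two forms have the same singular values.

Suppose that $X$ is invertible with $XT=\tilde TX$, and let $g\in GL_n(\CC)$ be its restriction to $\ker T$. Then $X$ induces $g$ on every quotient $\ker T^{j+1}/\ker T^j$, so $g^*\bar A_jg\le\|X\|^2A_j$. Testing this on vectors orthogonal to $v$ and using \eqref{bumps}, we get $g^*\bar v\in\CC v$ for each of the four vectors $v$. The first three make $g^*$ scalar on their span, and then the fourth gives a contradiction.
\end{proof}

\section{Similarity of operators in $B_n(\Omega)$}

In this section we treat arbitrary pairs. By Proposition \ref{notall} this needs more invariants. We take them from the eigenspaces at matrix points, which appear in the noncommutative Cowen--Douglas theory of Deb and Vinnikov \cite{DV}.

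Give $\LL(\CC^m,\HH)$ the Hilbert--Schmidt norm $\|\cdot\|_2$. Let $T\in B_n(\Omega)$, and let $W$ be an $m\times m$ matrix with spectrum in $\Omega$. Putting $W$ in triangular form shows that $x\mapsto Tx-xW$ is onto and that its kernel
\[
E_T(W)=\{x\in\LL(\CC^m,\HH):Tx=xW\}
\]
has dimension $nm$. So for any $m\times m$ matrix $V$, the map $z\mapsto E_T(W+zV)$ is a holomorphic curve near $0$. Let $\Theta_T(W,V)$ and $\KK_T(W,V)$ be its second fundamental form and curvature at $0$. Differentiating the defining equation gives
\begin{equation}\label{least}
-\langle\KK_T(W,V)x,x\rangle=\|\Theta_T(W,V)x\|_2^2=\min\{\|y\|_2^2:Ty-yW=xV\}.
\end{equation}
For $m=1$ and $V=1$ we recover $\KK_T(w)$.

\begin{defn}\label{pinch}
Let $\kappa_1(T;W,V)\ge\dots\ge\kappa_{nm}(T;W,V)$ be the eigenvalues of $-\KK_T(W,V)$. For a finite tuple $\mathbf V=(V_1,\dots,V_q)$ and $\xi\in\CC^q$, put $V_\xi=\sum\xi_iV_i$. The \emph{pinching} of the curvature is
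\[
p_T(W,\mathbf V)=\sup_{x\in E_T(W)}\frac{\min_{|\xi|=1}|\langle\KK_T(W,V_\xi)x,x\rangle|}{\max_{|\xi|=1}|\langle\KK_T(W,V_\xi)x,x\rangle|},
\]
where $0/0$ is read as $0$, here and below.
\end{defn}

Write $\simi(A,B)=\inf\{\|X\|\|X^{-1}\|:XAX^{-1}=B\}$. After a translation we assume that $w_0=0$.

\begin{lem}\label{sections}
Let $T,\tilde T\in B_n(\Omega)$. If $\simi(T|_{\ker T^k},\tilde T|_{\ker\tilde T^k})\le c$ for all $k\ge2$, then $XTX^{-1}=\tilde T$ for some $X$ with $\|X\|\|X^{-1}\|\le c$.
\end{lem}

\begin{proof}
In finite dimensions the infimum is attained. Choose similarities $X_k$ between the restrictions with $\|v\|\le\|X_kv\|\le c\|v\|$. For $l\le k$, $X_k$ maps $\ker T^l$ onto $\ker\tilde T^l$. A diagonal subsequence converges on every $\ker T^l$. The limit intertwines the operators, obeys the same bounds, and maps $\bigcup_l\ker T^l$ onto $\bigcup_l\ker\tilde T^l$. Both unions are dense.
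\end{proof}

For a nilpotent $d\times d$ matrix $W_0$ and a $d\times q$ matrix $R$, let $\nu_j(T;W_0,R)$ be the $j$th largest singular value of the map $x\mapsto xR$ on $E_T(W_0)$. We use the same notation when $T$ is a matrix. If $W_0^k=0$, these numbers are the same for $T$ and for $T|_{\ker T^k}$.

\begin{lem}\label{extract}
Let $T\in B_n(\Omega)$ and $\beta>\|T\|$. On $\CC^d\oplus\CC^q\oplus\CC^q$ put
\[
W=\begin{pmatrix}W_0&0&0\\0&0&\beta I\\0&0&0\end{pmatrix},\qquad
V=\begin{pmatrix}0&W_0R&-\beta R\\0&0&0\\0&0&0\end{pmatrix}.
\]
Then every $x=(x_0,x_1,x_2)\in E_T(W)$ satisfies
\[
(1-\|T\|^2/\beta^2)\,\|x_0R\|_2^2\le\|\Theta_T(W,V)x\|_2^2\le\|x_0R\|_2^2 .
\]
In particular, $\kappa_j(T;W,V)\to\nu_j(T;W_0,R)^2$ as $\beta\to\infty$, for $j\le nd$.
\end{lem}

\begin{proof}
The vector $y=(0,x_0R,0)$ solves $Ty-yW=xV$, so $\|\Theta_T(W,V)x\|_2=\dist(y,E_T(W))$. Every $z\in E_T(W)$ has $Tz_2=\beta z_1$, whence $|\langle y,z\rangle|\le\beta^{-1}\|T\|\,\|y\|_2\|z\|_2$. This gives the inequalities. The limit follows from the min-max principle, because $E_T(W_0)$ is an orthogonal summand of $E_T(W)$.
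\end{proof}

The main step is the following statement about matrices.

\begin{lem}\label{path}
Let $N_s$, $0\le s\le1$, be nilpotent matrices, each with $n$ Jordan blocks of size $k\ge2$. Let $c\ge1$, and suppose that
\begin{equation}\label{lip}
\nu_j(N_{s'};W_0,R)\le c^{|s'-s|}\,\nu_j(N_s;W_0,R)
\end{equation}
for all $s,s',j,R$ and all $W_0$ with $W_0^k=0$. Then $\simi(N_0,N_1)\le c$.
\end{lem}

\begin{proof}
\textbf{Step 1: $\simi(N_s,N_{s'})\to1$ as $s'\to s$.}
Let $A$ be an $\ell\times\ell$ matrix. On rows $x=(x_1,\dots,x_k)$ of blocks of width $\ell$, define
\[
xW_0=(\beta x_2,\dots,\beta x_k,0),\qquad xR=x_1+\beta x_2A .
\]
Then $E_{N_s}(W_0)$ consists of the rows $x=(u,\beta^{-1}N_su,\dots,\beta^{1-k}N_s^{k-1}u)$, and $xR=u+N_suA$. Letting $\beta\to\infty$ in \eqref{lip} and renaming the transpose of $A$, we find that the singular values of $I+N_s\otimes A$ are continuous in $s$. Hence
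\begin{equation}\label{trace}
\tr\big[(I+N_s^*\otimes A')(I+N_s\otimes A)\big]^\ell
\end{equation}
is continuous in $s$ when $A'=A^*$. This is a polynomial of bounded degree in the entries of $A$ and their conjugates, so its coefficients are continuous in $s$. Thus the part of \eqref{trace} of total degree $\ell$ is continuous in $s$ for independent $A,A'$. That part is a combination, with positive coefficients, of the products $\tr\omega'(N_s,N_s^*)\tr\omega'(A,A')$ over all words $\omega'$ of length $\ell$ in two letters.

Fix such a word $\omega$, and let $e_{i,i+1}$ be the matrix units with indices modulo $\ell$. Let $A$ be the sum of those $e_{i,i+1}$ for which $\omega$ has the first letter in place $i$, and let $A'$ be the sum of the others. Then $\tr\omega'(A,A')$ counts the cyclic rotations of $\omega$ that equal $\omega'$. It follows that $\tr\omega(N_s,N_s^*)$ is continuous in $s$. In particular, the matrices $N_s$ are bounded.

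Let $s_i\to s$, and pass to a subsequence with $N_{s_i}\to N'$. By Specht's theorem \cite{Spe}, two matrices are unitarily equivalent if all words in the matrix and its adjoint have the same traces. So $N'\sim_uN_s$. Choose $v_1,\dots,v_n$ such that the vectors $N'^av_b$, $0\le a<k$, form a basis. The maps $N'^av_b\mapsto N_{s_i}^av_b$ intertwine $N'$ with $N_{s_i}$ and tend to the identity. This proves Step 1.

\smallskip\noindent\textbf{Step 2: for every $s$,}
\begin{equation}\label{dini}
\limsup_{s'\to s}\frac{\log\simi(N_s,N_{s'})}{|s'-s|}\le\log c .
\end{equation}
Put $N=N_s$. If \eqref{dini} fails, there are $s_i\to s$ such that $\eps_i=\log\simi(N,N_{s_i})>0$ and $\eps_i/|s_i-s|\to L\in(\log c,\infty]$. By Step 1, $\eps_i\to0$. Using the polar decomposition of an optimal similarity, we may replace $N_{s_i}$ by a unitarily equivalent matrix and assume that
\[
N_{s_i}=X_iNX_i^{-1},\qquad X_i=e^{\eps_iH_i/2},\qquad H_i=H_i^*,\quad\|H_i\|=1 .
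\]
Pass to a subsequence with $H_i\to H$. For $g\in\{N\}'$, the matrix $Y_i=X_ie^{\eps_ig}$ gives the same similarity, and $Y_i^*Y_i=I+\eps_i(H+g+g^*)+o(\eps_i)$. Therefore
\[
\eps_i\le\log(\|Y_i\|\|Y_i^{-1}\|)\le\eps_i\|H+g+g^*\|+o(\eps_i).
\]
So $H$ has distance $1$ from $\{g+g^*:g\in\{N\}'\}$. By the Hahn--Banach theorem there is a Hermitian matrix $\rho$ of trace norm one with
\[
\tr\rho H=1,\qquad\tr\rho g=0\quad(g\in\{N\}').
\]
Since $\tr\rho=0$, its positive and negative parts $\rho_\pm$ both have trace $\frac12$.

Fix $0<\mu<2$. Put $a=(\rho_-+\eta I)^{1/2}$ and $b=(\rho_++\eta I)^{1/2}$, with $\eta>0$ so small that $\mu\tr a^2<1$. We test \eqref{lip} with $W_0=a^{-1}Na$ and $R=a^{-1}b$. The elements of $E_{N_{s_i}}(W_0)$ are the matrices $x=X_iga$ with $g\in\{N\}'$, and $xR=X_igb$. The same holds for $N$, with $I$ in place of $X_i$.

The Hermitian form $q(g)=\|gb\|_2^2-\|ga\|_2^2=\tr g\rho g^*$ on $\{N\}'$ has $I$ in its null space, because $\tr g\rho=0$ for all $g$. Let $\mathcal P$ be a subspace of maximal dimension on which $q$ is positive definite, and put $j=\dim\mathcal P+1$. Then $\nu_j(N;W_0,R)=1$. Now consider
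\[
q_i(g)=\|X_igb\|_2^2-(1+\mu\eps_i)\|X_iga\|_2^2 .
\]
We have $q_i-q=O(\eps_i)$, and
\[
q_i(I)=\tr(e^{\eps_iH_i}\rho)-\mu\eps_i\tr(e^{\eps_iH_i}a^2)=\eps_i(1-\mu\tr a^2)+o(\eps_i).
\]
For large $i$, the form $q_i$ is uniformly positive definite on $\mathcal P$, and its cross terms between $\mathcal P$ and $I$ are $O(\eps_i)$. Its Schur complement on $\mathcal P\oplus\CC I$ is thus $q_i(I)-O(\eps_i^2)>0$. So $q_i$ is positive definite on a $j$-dimensional space. By the min-max principle and \eqref{lip},
\[
1+\mu\eps_i\le\nu_j(N_{s_i};W_0,R)^2\le c^{2|s_i-s|}.
\]
Hence $\mu L\le2\log c$ for all $\mu<2$, a contradiction. This proves \eqref{dini}.

Finally, $\log\simi$ is symmetric and satisfies the triangle inequality. By \eqref{dini}, the function $s\mapsto\log\simi(N_0,N_s)$ is continuous and its Dini derivatives are everywhere at most $\log c$. Its value at $1$ is therefore at most $\log c$.
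\end{proof}

We can now prove the second similarity theorem.

\begin{thm}\label{main2}
Let $T,\tilde T\in B_n(\Omega)$ and $c\ge1$. The following are equivalent, where $W$ ranges over matrices of all sizes with spectrum in $\Omega$.
\begin{enumerate}
\item $XTX^{-1}=\tilde T$ for some $X$ with $\|X\|\|X^{-1}\|\le c$.
\item $p_T(W,\mathbf V)\le c^2\,p_{\tilde T}(W,\mathbf V)$ for all $W$ and $\mathbf V$.
\item There is a family $(T_s)_{0\le s\le1}$ in $B_n(\Omega)$ with $T_0=T$, $T_1=\tilde T$ and
\[
\kappa_j(T_{s'};W,V)\le c^{2|s'-s|}\,\kappa_j(T_s;W,V)\quad\text{for all }s,s',j,W,V .
\]
\end{enumerate}
No continuity of $s\mapsto T_s$ is assumed. In (2) and (3) it is enough to use matrices $W$ whose only eigenvalue is one fixed point of $\Omega$. In particular,
\[
\simi(T,\tilde T)^2=\sup_{W,\mathbf V}\frac{p_T(W,\mathbf V)}{p_{\tilde T}(W,\mathbf V)},
\]
and $T\sim_s\tilde T$ if and only if this supremum is finite.
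\end{thm}

\begin{proof}
Assume (1). The map $x\mapsto Xx$ takes $E_T(W)$ onto $E_{\tilde T}(W)$, and by \eqref{least}
\[
\|X^{-1}\|^{-1}\|\Theta_T(W,V)x\|_2\le\|\Theta_{\tilde T}(W,V)Xx\|_2\le\|X\|\,\|\Theta_T(W,V)x\|_2 .
\]
This gives (2). By the min-max principle it also gives $\kappa_j(\tilde T;W,V)\le c^2\kappa_j(T;W,V)$. Put $T_s=|X|^sT|X|^{-s}$ for $s<1$, and $T_1=\tilde T\sim_u|X|T|X|^{-1}$. Then $T_s$ and $T_{s'}$ are similar with condition number at most $c^{|s'-s|}$, and (3) follows.

For the converse implications, take the fixed point to be $0$. Fix $k\ge2$, and put $N=T|_{\ker T^k}$ and $\tilde N=\tilde T|_{\ker\tilde T^k}$. By Lemma \ref{sections} it suffices to show that $\simi(N,\tilde N)\le c$.

Assume (2). In Lemma \ref{extract}, let $W_0$ be the matrix of $N$ in an orthonormal basis, and let $R$ be a column $\xi\in\CC^{nk}$. The matrix $V$ is linear in $\xi$, so it equals $V_\xi$ for a tuple $\mathbf V$. As $\beta\to\infty$, the pinching of either operator tends to
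\[
\sup_{x_0}\ \frac{\min_{|\xi|=1}\|x_0\xi\|^2}{\max_{|\xi|=1}\|x_0\xi\|^2},
\]
where $x_0$ ranges over its fibre at $W_0$. For $T$ this equals $1$, since $x_0$ may be isometric. For $\tilde T$ it equals $\simi(N,\tilde N)^{-2}$, since the injective $x_0$ are exactly the similarities from $W_0$ to $\tilde N$. So $\simi(N,\tilde N)\le c$.

Assume (3). By Lemma \ref{extract}, the matrices of $T_s|_{\ker T_s^k}$ in orthonormal bases satisfy \eqref{lip}. Lemma \ref{path} gives $\simi(N,\tilde N)\le c$. Both arguments use only nilpotent $W$.
\end{proof}

\begin{rem}
The formula for $\simi(T,\tilde T)$ is modelled on Kerckhoff's formula for the Teichm\"uller distance as a supremum of ratios of extremal lengths \cite{Ker}. Theorem \ref{main2} applies to all operators of Theorem \ref{JJKthm}, although with different invariants. Theorem \ref{main1} uses invariants on $\Omega$ itself, but we do not claim that $\RB$ contains $\mathcal{CFB}_n(\Omega)$.
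\end{rem}

\section{Examples}

In this section we rule out two simplifications of Theorem \ref{main2}, already for $n=1$.

\begin{prop}
There are non-similar $T,\tilde T\in B_1(\DD)$ such that, for every $m$, conditions (2) and (3) of Theorem \ref{main2} hold for all $W$ of size $m$, with a constant $c$ depending on $m$.
\end{prop}

\begin{proof}
With $a_j$ as in \eqref{bumps}, let $T_s$ be the backward shift on the space of power series with $\|f\|_s^2=\sum a_j^s|\hat f(j)|^2$. Then $T_0$ is a contraction. The operator $T_1$ is not power bounded, because $a_j/a_{j+k}$ is unbounded. So $T=T_0$ and $\tilde T=T_1$ are not similar.

Let $W$ have size $m$ and characteristic polynomial $\chi$. All $x$ and $y$ in \eqref{least} have range in $\mathcal M=\ker\chi(T_s)^2$, which has dimension $2m$ and does not depend on $s$. Let $P$ be the projection of $H^2$ onto $\mathcal M$. Since $Pz^{j+1}=PzPz^j$, the numbers $\|Pz^j\|_0^2$ are non-increasing, and their sum is $2m$. Hence $|\hat f(j)|^2\le2m\|f\|_0^2/(j+1)$ for $f\in\mathcal M$, and
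\[
0\le\frac d{ds}\|f\|_s^2\le2m\alpha\|f\|_s^2 .
\]
So the identity map of $\mathcal M$ has condition number at most $e^{m\alpha|s'-s|}$ between the norms $\|\cdot\|_s$ and $\|\cdot\|_{s'}$. The first paragraph of the proof of Theorem \ref{main2} now gives (2) and (3) at $W$, with $c=e^{m\alpha}$.
\end{proof}

The last example adapts Aouichaoui's use of even and odd functions on the sphere, together with the Borsuk--Ulam theorem \cite{Aou}.

\begin{prop}\label{nopath}
There are non-similar $T_+,T_-\in B_1(\DD)$ and a constant $C$ with
\[
C^{-1}\kappa_j(T_+;W,V)\le\kappa_j(T_-;W,V)\le C\kappa_j(T_+;W,V)\quad\text{for all }j,W,V .
\]
\end{prop}

\begin{proof}
Put $\ell(z)=\log(1-z)$ and
\[
\varphi=\big(\cos\ell\,\cos(\sqrt2\ell),\ \cos\ell\,\sin(\sqrt2\ell),\ \sin\ell\big).
\]
This is a bounded holomorphic map on $\DD$ with $\sum\varphi_i^2=1$. It sends $[0,1)$ into the real unit sphere, and by Kronecker's theorem its cluster set along this radius is the whole sphere. Take a polydisc centred at $0$ that contains $\overline{\varphi(\DD)}$, and let $\mathcal E_+$, $\mathcal E_-$ be the even and odd parts of its Hardy space. Give
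\[
\HH_\pm=\{(1-z)g+f\circ\varphi:g\in H^2,\ f\in\mathcal E_\pm\}\subset H^2
\]
the quotient norm. If $h\in\HH_\pm$, then $zh=h-(1-z)h\in\HH_\pm$. If also $h(w)=0$, then $h_1=h/(z-w)\in H^2$ and $(1-w)h_1=h+(1-z)h_1\in\HH_\pm$. So $M_z$ is bounded, and $\ran(M_z-w)$ is the kernel of evaluation at $w$. Thus $T_\pm=M_z^*$ lies in $B_1(\DD)$.

Multiplication by $\varphi_i$ maps $\HH_\pm$ into $\HH_\mp$, and the matrix
\[
\begin{pmatrix}\varphi_3&\varphi_1-i\varphi_2\\ \varphi_1+i\varphi_2&-\varphi_3\end{pmatrix}
\]
has square $I$. Hence $T_+\oplus T_+\sim_sT_-\oplus T_-$. Doubling an operator repeats each $\kappa_j$ twice, so the inequalities follow from Theorem \ref{main2}.

If $T_+\sim_sT_-$, then $\psi\HH_+=\HH_-$ for some holomorphic $\psi$. Since $1\in\HH_+$, we have $\psi=(1-z)g+f\circ\varphi$ with $f$ odd. Functions in $(1-z)H^2$ tend to zero along $[0,1)$, so all functions in $\HH_+$ are bounded there. As each $\varphi_i$ lies in $\psi\HH_+$, the function $|\psi|$ is bounded below on $[0,1)$. So $f$ is an odd, continuous, zero-free complex function on the sphere. This contradicts the Borsuk--Ulam theorem.
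\end{proof}

\begin{rem}
The operators $T_\pm$ are incompatible with the uniqueness of strongly irreducible decompositions in the generality quoted in \cite[Section 4]{JJK}. We have not used that statement.
\end{rem}

\end{document}
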